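# Equivariant concordance of strongly invertible and amphichiral 2-knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** A 2-knot can be invariant under a linear involution of $S^4$ in nine ways, and its equivariant concordance class was understood in one of them, the periodic case. We classify the other eight. In six of them every knot is equivariantly slice, and in the remaining two the Rokhlin invariant or a linking number is a complete invariant.

## 1. Introduction

Kervaire proved that every 2-knot is slice [Ke]. A symmetric 2-knot, however, need not bound a symmetric ball. Let $\rho$ be an orthogonal involution of $\mathbb R^5$ with fixed sphere $F\subset S^4$. A *symmetric 2-knot* is a smooth unoriented 2-sphere $K\subset S^4$ with $\rho(K)=K$. We exclude the case $K\subset F$, in which $K$ is standard. The knot is *equivariantly slice* if it bounds a smooth $\rho$-invariant 3-ball in $B^5$. Two symmetric 2-knots are *equivariantly concordant* if they cobound a smooth $S^2\times I\subset S^4\times I$ invariant under $\rho\times\mathrm{id}$. This paper determines when these things happen.

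For example, the classical knot $8_9$ is slice, and it is preserved by a rotation $r$ of order 2 whose axis it links 7 times. Put a slice disk $D$ in the upper hemisphere of $S^4$ and let $\rho=r\oplus(-1)$. Then $D\cup\rho D$ is a symmetric 2-knot which links the fixed circle 7 times, and this prevents it from being equivariantly slice.

The closest earlier result is due to Bohm [Bo]. It concerns *periodic* 2-knots, where $F$ is a 2-sphere meeting $K$ in two points, and shows that these are classified by an Arf invariant in $\mathbb Z/2$. Equivariant concordance in high dimensions was studied by Stoltzfus [Sto], and McCooey gave a version of Kervaire's theorem for spheres which are fixed pointwise [Mc]. Gabbard found unknotted symmetric 2-spheres which bound no invariant 3-ball in $S^4$ [Ga]. To our knowledge, the concordance classification has remained open for all the non-periodic symmetries.

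Symmetric 2-knots fall into nine *types* $(a,b)$, according to the involutions induced on $K$ and on its normal plane (Definition 2.2). The involution reverses the orientation of $K$ when $a$ is odd, and that of $S^4$ when $a+b$ is odd.

| Type | $F$ | $K\cap F$ | Complete invariant |
|---|---|---|---|
| $(1,0)$ | $S^3$ | $S^1$ | one class |
| $(1,1)$, strongly invertible | $S^2$ | $S^1$ | one class |
| $(1,2)$ | $S^1$ | $S^1$ | $\mu(K)$ |
| $(2,0)$, periodic | $S^2$ | $S^0$ | Arf invariant [Bo] |
| $(2,1)$ | $S^1$ | $S^0$ | one class |
| $(2,2)$ | $S^0$ | $S^0$ | one class |
| $(3,0)$ | $S^1$ | $\emptyset$ | $\lambda(K)$ |
| $(3,1)$ | $S^0$ | $\emptyset$ | one class |
| $(3,2)$ | $\emptyset$ | $\emptyset$ | one class |

Here $\lambda(K)=|\mathrm{lk}(K,F)|$, and $\mu(K)\in\mathbb Z/16$ is the Rokhlin invariant of a Seifert solid for $K$.

**Theorem 1.** *Let $K_0$ and $K_1$ be symmetric 2-knots for $\rho$ which have the same type and are not periodic.*

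1. *In type $(1,2)$ we have $\mu(K_i)\in\{0,8\}$. The knots are equivariantly concordant if and only if $\mu(K_0)=\mu(K_1)$, and $K_0$ is equivariantly slice if and only if $\mu(K_0)=0$.*
2. *In type $(3,0)$ the knots are equivariantly concordant if and only if $\lambda(K_0)=\lambda(K_1)$, and $K_0$ is equivariantly slice if and only if $\lambda(K_0)=1$.*
3. *In the other six types the knots are equivariantly concordant and equivariantly slice.*

The two obstructions to sliceness remain valid if $\rho$ is extended over $B^5$ by an arbitrary smooth involution. Type $(3,2)$ has the following consequence.

**Corollary 2.** *Any two smoothly embedded, $\pi_1$-injective projective planes in $\mathbb{RP}^4$ are smoothly concordant.*

Both invariants take nontrivial values, and the linking number obeys an arithmetic restriction.

**Theorem 3.**

1. *There is a 2-knot of type $(1,2)$ with $\mu=8$. Hence this type has exactly two equivariant concordance classes.*
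2. *If $K$ has type $(3,0)$, then $\lambda(K)$ is odd and $2$ has odd multiplicative order modulo $\lambda(K)$. Every power of $7$ occurs. Hence this type has infinitely many equivariant concordance classes.*

The values allowed by Theorem 3 begin $1,7,23,31,47,49$. We do not determine exactly which occur.

**Question 1.1.** Is there a 2-knot of type $(3,0)$ with $\lambda=23$?

Most of our concordances come from an equivariant form of Sunukjian's ambient surgery on 3-manifolds in $S^4\times I$ [Su1]. The strongly invertible case is different. There we use a two-dimensional version of the butterfly link of Boyle and Issa [BI] to pass to a link with an unknotted component. The recent preprint [PC] proves that all links of 2-spheres are slice. We need more, namely that the unknotted component can keep its standard ball, and we deduce this from a group-theoretic result of [PC], quoted as Theorem 6.2. No other type depends on [PC].

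### 1.1. Organization

Section 2 defines the types and treats type $(1,0)$. Section 3 develops the ambient surgery. Section 4 treats the types with $a\geq2$ and proves Theorem 3(2). Section 5 treats type $(1,2)$ and proves Theorem 3(1). Section 6 treats strongly invertible 2-knots. All manifolds and maps are smooth.

## 2. Symmetric 2-knots

In this section we describe symmetric 2-knots as zero sets of equivariant maps. We identify $\mathbb R^2$ with $\mathbb C$.

**Proposition 2.1.** *Let $(Z,C)$ be a 2-knot in $S^4$, a concordance in $S^4\times I$, or a slice ball in $B^5$. Let $\rho$ be an involution of $Z$ preserving $C$. Then there are $\beta\in O(2)$ with $\beta^2=1$ and a map $f\colon Z\to\mathbb R^2$ such that $f\rho=\beta f$, the origin is a regular value, and $f^{-1}(0)=C$.*

*Proof.* The normal bundle of $C$ is trivial. Give it an invariant metric. Its flat metric connections form a nonempty affine space, so averaging gives an invariant one. As $C$ is simply connected, parallel sections identify an invariant tubular neighborhood with $C\times D^2$, where $\rho$ acts on the second factor by a constant $\beta$.

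The angular coordinate extends to $\theta\colon Z\setminus C\to\mathbb R/2\pi\mathbb Z$, since a meridian freely generates $H_1(Z\setminus C)$. The closed form $\frac12(d\theta+\det\beta\cdot\rho^*d\theta)$ equals $d\theta$ near $C$, so it is $d\theta'$ for another such extension $\theta'$. The maps $e^{i\theta'}\circ\rho$ and $\beta e^{i\theta'}$ have the same logarithmic derivative and agree near $C$, so they are equal. To obtain $f$, multiply $e^{i\theta'}$ by a positive invariant function which is the radial coordinate near $C$. ∎

We call $f$ a *defining map*. Recall that an involution of $S^2$ is conjugate to an orthogonal one.

**Definition 2.2.** A symmetric 2-knot has *type* $(a,b)$ if $-1$ has multiplicity $a$ as an eigenvalue of the orthogonal model of $\rho|_K$, and multiplicity $b$ as an eigenvalue of $\beta$.

**Proposition 2.3.** *If $K$ has type $(a,b)$, then the $(-1)$-eigenspace $E$ of $\rho$ has dimension $a+b$. In type $(3,1)$, a defining map sends the two points of $F$ to opposite rays of the fixed line of $\beta$.*

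*Proof.* If $a\le2$, consider the tangent space at a point of $K\cap F$.

If $a=3$, then $f$ maps $F$ to $\mathrm{Fix}(\beta)\setminus0\simeq S^{1-b}$. Suppose this map extends over the fixed ball of $\rho$ in $B^5$. Then $f$ extends equivariantly over $B^5$ with no fixed zeros, and we may make $0$ a regular value. The quotient of the zero set has boundary $K/\rho=\mathbb{RP}^2$, which is impossible. So the map does not extend. This forces $F=S^{1-b}$ and gives the last assertion. ∎

This accounts for the first three columns of the table. The normal bundle of $F$ is $F\times E$, and we will prescribe maps to first order along $F\times I$.

**Lemma 2.4.** *Let $R=R_+\oplus R_-$ be a vector space with the involution $1\oplus(-1)$, and let $f_0,f_1\colon S^4\to R$ be equivariant. Let*
$$\varphi\colon F\times I\to R_+,\qquad \psi\colon F\times I\to\mathrm{Hom}(E,R_-)$$
*extend the values and normal derivatives of $f_0,f_1$ along $F$. Then $f_0\sqcup f_1$ has an equivariant extension to $S^4\times I$ with value $\varphi$ and normal derivative $\psi$ along $F\times I$.*

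*Proof.* Let $\varphi',\psi'$ be the data of $(1-t)f_0+tf_1$. Add $\chi(|e|)\big((\varphi-\varphi')+(\psi-\psi')e\big)$, where $e\in E$ is the normal coordinate and $\chi$ is a cutoff function. ∎

If the extension is transverse to $0$ along $F\times I$ and on the two ends, then a perturbation where $\rho$ acts freely makes it transverse to $0$ everywhere.

A *linear* 2-knot is the unit sphere of an invariant 3-dimensional subspace. Each type contains one, unique up to equivariant isotopy, and it is equivariantly slice. So a knot equivariantly concordant to a linear one is equivariantly slice.

**Proposition 2.5.** *If $a=1$, an equivariantly slice knot is equivariantly concordant to the linear knot of its type. Every knot of type $(1,0)$ is equivariantly slice.*

*Proof.* When $a=1$, an invariant slice ball has an interior fixed point. By an equivariant isotopy, move this point to the origin and make the ball linear near it. Removing a small round ball gives the concordance.

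In type $(1,0)$ write $\rho(x,t)=(x,-t)$. Let $D\subset B^4$ be the projection of $K\cap\{t\geq0\}$. It is a smooth, properly embedded disk, because a smooth even function of $t$ is a smooth function of $t^2$. Then $\{(x,t)\in B^5:x\in D\}$ is an invariant 3-ball bounded by $K$. ∎

## 3. Equivariant ambient surgery

In this section we simplify an invariant 3-manifold while keeping its boundary fixed. As in [Su1], we first make the group of the complement cyclic and then perform surgery along circles.

Assume $\dim F\le1$. Regard $S^4\times I$ as a shell in $\mathbb R^5$, and let $Y$ be the complement of a thin open invariant tubular neighborhood of $F\times I$. Then $Y$ is simply connected and $\rho$ acts freely on it. Fix a type $(a,b)$. Let $f\colon Y\to\mathbb R^2$ satisfy $f\rho=\beta f$ and be transverse to $0$, also on $\partial Y$. Put $P=f^{-1}(0)$ and $\overline P=P/\rho$, and assume $\partial P\ne\emptyset$.

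**Definition 3.1.** An *$a$-structure* on a manifold $M$ is a real line bundle $L$ together with an orientation and spin structure on the virtual bundle $TM-aL$. The bordism groups are denoted $\Omega^a_*$.

Let $L$ be the line bundle of the covering $Y\to Y/\rho$. The derivative of $f$ gives a stable isomorphism $T\overline P\oplus bL\cong(a+b)L$, and hence an $a$-structure on $\overline P$. It lifts to the spin structure which $P$ receives from its normal framing in $\mathbb R^5$.

A 1-structure is a $\mathrm{Pin}^+$ structure, and a 3-structure is a $\mathrm{Pin}^-$ structure. We need the following known groups.

**Proposition 3.2.** *We have $\Omega^1_3\cong\mathbb Z/2$ and $\Omega^2_3=\Omega^3_3=0$. Moreover $\Omega^3_2\cong\mathbb Z/8$, and the two 3-structures on $\mathbb{RP}^2$ represent $1$ and $-1$.*

*Proof.* For $a=1,3$ see [KT]. For $a=2$ use the spectral sequence with $E^2_{p,q}=H_p(\mathbb Z/2;\Omega_q^{\mathrm{Spin}})$. Let $x$ generate $H^1(\mathbb Z/2;\mathbb Z/2)$. By [Te], the differentials $d_2$ leaving the rows $q=0,1$ are dual to $\mathrm{Sq}^2+x^2$, after reduction mod 2 when $q=0$. This operation sends $1$ to $x^2$ and $x$ to $x^3$. Thus $d_2$ is injective on $E^2_{3,0}$ and $E^2_{2,1}$ and maps onto $E^2_{1,2}$. Finally $E^2_{0,3}=0$. ∎

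Call $P$ *split* if $P=P_+\sqcup\rho P_+$ for a union of components $P_+$, and some 2-sphere in $\partial Y$ meets each of $\partial P_+$ and $\rho\,\partial P_+$ transversely in exactly one point.

**Lemma 3.3.** *After changing $f$ equivariantly away from $\partial Y$, we may assume that $\overline P$ is connected and that $f_*\colon\pi_1(Y\setminus P)\to\pi_1(\mathbb C\setminus0)$ is an isomorphism. If $P$ is split, it can be kept split.*

*Proof.* Let $\alpha$ be an arc which meets $P$ only at its ends and leaves $P$ in the direction in which $f$ is real and positive. By spiraling around $P$ near one end, make the winding number of $f$ along $\alpha$ zero. By general position, $\alpha$ is embedded and disjoint from $\rho\alpha$.

We can then deform $f$, without changing its zeros, so that near $\alpha$ it is
$$(t,x,y)\mapsto(1-t^2,\,y),\qquad (t,x,y)\in\mathbb R\times\mathbb R^3\times\mathbb R,$$
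with $\alpha=[-1,1]\times0\times0$. Subtracting a bump function from the first coordinate adds a tube $S^2\times I$ to $P$ along $\alpha$. Make the corresponding change along $\rho\alpha$.

By van Kampen's theorem, a tube adds one generator to the group of the complement, and two relations equating it with the meridians at the two ends. So the new group is a quotient of the old one in which these meridians are identified.

Since $Y$ is simply connected, $\pi_1(Y\setminus P)$ is generated by finitely many based meridians $m_1,\dots,m_r$. Include at least one for each component. For each $i>1$, add a tube along the arc formed by the tails of $m_1$ and $m_i$. The resulting group is generated by $m_1$, which $f_*$ sends to a generator.

If $P$ is split, first use tubes to connect $P_+$. The 2-sphere in the definition shows that a meridian of $\rho P_+$ is conjugate, up to inversion, to a meridian of $P_+$. We may therefore take every $m_i$ to be a meridian of $P_+$, and then the tubes preserve the splitting. ∎

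**Lemma 3.4.** *Suppose $f_*$ is an isomorphism. Let $M$ be obtained by surgery on a framed link in the interior of $\overline P$, and suppose the $a$-structure extends over the trace. Then $M$ embeds properly in $Y/\rho$, agreeing with $\overline P$ near the boundary.*

*Proof.* The bundle $L$ is trivial on each component of the link, so the component lifts to a circle $\gamma\subset P$. Let $(e_1,e_2)$ be its surgery framing, and let $(n_1,n_2)$ be the normal framing of $P$ given by $df$.

The push-off of $\gamma$ along $n_1$ lies in the kernel of $f_*$. Hence $\gamma$ bounds a disk $D$ which leaves $P$ along $n_1$ and otherwise misses $P$. As $\dim Y=5$, we may take the images of all these disks in $Y/\rho$ to be embedded and disjoint.

The structure extends over the 2-handle exactly when the loop of frames $(\dot\gamma,n_1,e_1,e_2,n_2)$ is essential in $GL_5(\mathbb R)$. The pair $(\dot\gamma,n_1)$ differs by one full rotation from a framing of $TD$. Since $\pi_1SO(3)\to\pi_1SO(5)$ is an isomorphism, $(e_1,e_2,n_2)$ extends to a normal framing of $D$.

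Thickening $D$ along $e_1,e_2$ gives an embedded $D^2\times D^2$ which meets $\overline P$ in the surgery solid torus $S^1\times D^2$. Replace this solid torus by $D^2\times S^1$. ∎

**Proposition 3.5.** *Let $M$ be a compact connected 3-manifold with $\partial M=\partial\overline P$, and suppose the $a$-structure on $\partial\overline P$ extends over $M$. Assume that either*

1. *$a\in\{2,3\}$ and $L$ is nontrivial on $\partial\overline P$, or*
2. *$P$ is split and $M=B^3$.*

*Then $M$ embeds properly in $Y/\rho$, agreeing with $\overline P$ near the boundary.*

*Proof.* Apply Lemma 3.3. The closed manifold $\overline P\cup-M$ bounds a connected 4-manifold $W$ with an $a$-structure. In case (1) this follows from Proposition 3.2. In case (2) it follows from $\Omega_3^{\mathrm{Spin}}=0$, and $L$ is trivial on $W$. View $W$ as a cobordism rel boundary from $\overline P$ to $M$, with handles of index 1, 2 and 3.

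Complete the core of a 1-handle to a circle using an arc in $\overline P$. In either case we can choose the arc so that $L$ is trivial on the circle. The circle then preserves orientation, and one of its two framings is compatible with the structure. Surgery on $W$ along it replaces the 1-handle by a 2-handle.

Do this for every 1-handle, and then do the same to the 3-handles from the side of $M$. Only 2-handles remain, so Lemma 3.4 applies. ∎

In our applications $\pi_1M$ is carried by a boundary component, so the preimage of $M$ in $Y$ is determined by the covering over $\partial M$.

## 4. Rotations and antipodal maps of the knot

In this section $\rho|_K$ is a rotation or is free, and $K$ is not periodic.

### 4.1. The classification

**Proposition 4.1.** *Two knots of the same type $(3,b)$ are equivariantly concordant, provided that they have the same $\lambda$ when $b=0$.*

*Proof.* Take defining maps $f_0,f_1$ with the same $\beta$. After composing $f_1$ with an isometry commuting with $\beta$, their restrictions to $F$ are homotopic in $\mathrm{Fix}(\beta)\setminus0$. For $b=2$ this is vacuous. For $b=1$ it follows from Proposition 2.3. For $b=0$ it holds because $f_i|_F$ has winding number $\pm\lambda(K_i)$.

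By Lemma 2.4 there is an equivariant extension $f$, transverse to $0$, with no zeros near $F\times I$. Now $\partial\overline P$ consists of two projective planes whose classes in $\Omega^3_2$ sum to zero. By Proposition 3.2 the class determines the structure, so the structure on $\partial\overline P$ extends over $\mathbb{RP}^2\times I$. Proposition 3.5 embeds this product, and its preimage is an equivariant concordance. ∎

**Proposition 4.2.** *Two knots of the same type $(2,1)$ or $(2,2)$ are equivariantly concordant.*

*Proof.* We extend defining maps by Lemma 2.4.

In type $(2,1)$, each $f_i|_F\colon S^1\to\mathbb R$ has exactly two zeros, both regular. Choose $\varphi$ to vanish transversely along two arcs joining the two ends of $F\times I$. Choose $\psi\in\mathrm{Hom}(\mathbb R^3,\mathbb R)$ nonzero along these arcs.

In type $(2,2)$, the set $F\times I$ itself consists of two arcs. Choose $\psi\in\mathrm{Hom}(\mathbb R^4,\mathbb R^2)$ surjective along them. Both choices of $\psi$ are possible because the spaces of surjections are connected.

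In either case we obtain a zero set which is the union of $P$ and two copies of $D^2\times I$ around the arcs. The manifold $\overline P$ is orientable because $a=2$. Its boundary $T$ is a cyclic union of four annuli, so it is a torus. Let $c\subset T$ be the core of the annulus coming from $K_0$. Then $L$ is nontrivial on $c$.

Choose a simple closed curve $m\subset T$ which meets $c$ once and on which $L$ is trivial. The class $m+2c$ has the same properties. Let $q$ be the quadratic form of the spin structure on $\partial P$. The preimage $\tilde c$ bounds a disk in $K_0$, so $q(\tilde c)=0$. The lifts of $m$ and $m+2c$ are $\tilde m$ and $\tilde m+\tilde c$, and
$$q(\tilde m+\tilde c)=q(\tilde m)+1.$$
We may therefore assume $q(\tilde m)=0$. The structure on $T$ then extends over the solid torus with meridian $m$.

Embed this solid torus by Proposition 3.5. Its preimage is a solid torus with longitude $\tilde c$. The two copies of $D^2\times I$ are 2-handles attached along parallel longitudes, so the union is an invariant $S^2\times I$. ∎

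Comparing with linear knots proves Theorem 1(3) for $a\geq2$.

*Proof of Theorem 1(2).* The linear knot has $\lambda=1$, so Proposition 4.1 shows that the conditions are sufficient.

Conversely, by Smith theory an involution of $S^2\times I$ which acts freely on each end is free. So an equivariant concordance misses $F\times I$ and preserves $\lambda$.

Suppose finally that $K_0$ bounds a ball $\Delta$ invariant under any smooth involution of $B^5$ extending $\rho$. By Smith theory, the fixed set in $B^5$ is a disk bounded by $F$, and the fixed set in $\Delta$ is one point. The involution acts by $-1$ on the tangent space of $\Delta$ at that point. So the disk meets $\Delta$ once, transversely, and $\lambda(K_0)=1$. ∎

### 4.2. The values of the linking number

The restriction on $\lambda$ comes from a self-dual binary code. Such codes are associated with involutions of 3-manifolds in [KP]. Here an infinite cyclic cover plays the role of the 3-manifold.

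**Proposition 4.3.** *If $K$ has type $(3,0)$, then $\lambda=\lambda(K)$ is odd and $2$ has odd order modulo $\lambda$.*

*Proof.* Let $X$ be the quotient by $\rho$ of the exterior of $K\cup F$. Its boundary components $\partial_K$ and $\partial_F$ are copies of $\mathbb{RP}^2\times S^1$. A defining map gives $f/|f|\colon X\to S^1$, of degrees $\pm1$ and $\pm\lambda$ on the two circle factors. After a homotopy, a regular fiber is bounded by $\lambda+1$ projective planes. Hence $\lambda$ is odd.

Use $\mathbb F_2$ coefficients. The exterior of $F$ is $S^2\times D^2$, and $K$ represents $\pm\lambda$ times its generator. Thus $H_*(S^2\times D^2,K)=0$. Excision and the Cartan–Leray spectral sequence give $H_*(X,\partial_K)=0$.

Let $\widehat X$ be the infinite cyclic cover, with deck transformation $t$. Then $t-1$ is invertible on the finitely generated $\mathbb F_2[t^{\pm1}]$-module $H_*(\widehat X,\widehat\partial_K)$. So this module, and hence $H_*(\widehat X)$, is finite dimensional.

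By Milnor's duality theorem [Mi], $\widehat X$ satisfies the Poincaré–Lefschetz duality of a compact 3-manifold. Its boundary has the homotopy type of $\lambda+1$ projective planes. So the image of $H^1(\widehat X)$ in $H^1(\partial\widehat X)=\mathbb F_2^{\lambda+1}$ is its own orthogonal complement. It is invariant under $t$, which fixes one coordinate and permutes the others cyclically. If $p$ is the characteristic polynomial of $t$ on this image and $p^*$ is its reciprocal, then
$$p\,p^*=(t-1)(t^\lambda-1).$$

Let $\ell$ be a prime dividing $\lambda$, and let $\zeta\in\overline{\mathbb F}_2$ have order $\ell$. It is a simple root of the right side, so exactly one of $\zeta,\zeta^{-1}$ is a root of $p$. They are therefore not Galois conjugate, which means that $-1$ is not a power of $2$ modulo $\ell$. Hence $2$ has odd order modulo each such $\ell$, and so modulo $\lambda$. ∎

The next example completes the proof of Theorem 3(2). Unions of two ribbon disks for $8_9$ appear in the work of Akbulut and Kirby [AK].

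**Example 4.4.** The ribbon knot $8_9$ is two-bridge, so it has period 2. Its Alexander polynomial is
$$t^6-3t^5+5t^4-7t^3+5t^2-3t+1\equiv1+t+\dots+t^6\pmod2.$$
Murasugi's congruence [Mu] says that, up to a unit, this is a square times $1+t+\dots+t^{k-1}$ modulo 2, where $k$ is the absolute linking number with the axis. The polynomial is squarefree modulo 2, so $k=7$. Thus the 2-knot $D\cup\rho D$ of the introduction has type $(3,0)$ and $\lambda=7$.

If $K$ has type $(3,0)$, its tubular neighborhood $K\times D^2$ is equivariantly diffeomorphic to the exterior of $F$. Transplanting a second knot $K'$ of type $(3,0)$ into this neighborhood gives a knot with linking number $\lambda(K)\lambda(K')$. So every power of 7 occurs.

## 5. The Rokhlin invariant

In this section the type is $(1,2)$. Thus $\rho=\mathrm{diag}(1,1,-1,-1,-1)$, the circle $F$ lies on the knot, and a defining map is *odd*, meaning $f\rho=-f$.

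For a closed spin 3-manifold $M$, let $\mu(M)\in\mathbb Z/16$ be the signature of a spin 4-manifold bounded by $M$. If $\partial M$ consists of spheres, we first cap them off. A Seifert solid $V$ for an oriented 2-knot $K$ inherits a spin structure from $S^4$, and $\mu(K)=\mu(V)$ does not depend on $V$ [Ru]. Reversing $K$ changes its sign. It is not a concordance invariant, although Sunukjian showed that it obstructs 0-concordance [Su2].

**Lemma 5.1.** *Let $f\colon S^4\times I\to\mathbb C$ be odd and transverse to $0$, and restrict to defining maps for $K_0$ and $K_1$. Orient the knots using $f$, and let $N=f^{-1}(0)$. Then*
$$\mu(K_1)-\mu(K_0)=\pm\mu(N).$$

*Proof.* After multiplying $f$ by a unit complex number, assume that $\pm1$ are regular values of $f/|f|$ and of its restriction to the boundary. Put
$$W=f^{-1}[0,\infty),\qquad \Sigma=f^{-1}(\mathbb R)=W\cup_N\rho W.$$
The involution reverses both the ambient orientation and the coorientation of $\Sigma$, so it preserves the orientation of $\Sigma$. Since $H_1(\partial N)=0$, the signature is additive along $N$ [W1]. Hence $\sigma(\Sigma)=2\sigma(W)$.

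The boundary of $f^{-1}\{\mathrm{Im}\,z\geq0\}$ is the union of $\Sigma$ and two codimension zero submanifolds of $S^4$. The latter have signature zero. So $\sigma(\Sigma)=0$, and thus $\sigma(W)=0$.

Finally, $W$ is spin, and $\partial W$ is the union along $K_0$ and $K_1$ of $N$ and Seifert solids for the two knots. Additivity of $\mu$ under connected sum gives the formula. ∎

The same proof works in $B^5$, with one knot and any smooth involution extending $\rho$. Together with Proposition 2.1, it shows that equivariant concordance preserves $\mu$ up to sign, and that a knot bounding an invariant ball has $\mu=0$.

For the converse we seek a zero set which the fixed annulus separates into two halves. This is the analogue of a butterfly surface [BI].

**Proposition 5.2.** *If $K_0$ and $K_1$ have type $(1,2)$, then either they are equivariantly concordant or, for suitable orientations, $\mu(K_1)-\mu(K_0)=8$.*

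*Proof.* Let $f_i$ be a defining map for $K_i$. Choose an odd function $u_i\colon S^4\to\mathbb R$ whose restriction to $K_i$ vanishes exactly along $F$, transversely. Then $\Phi_i=(f_i,u_i)\colon S^4\to\mathbb C\oplus\mathbb R$ vanishes exactly along $F$. Its normal derivative is a loop $\psi_i\colon F\to GL_3(\mathbb R)$. Choose the sign of $u_i$ so that $\det\psi_i>0$.

We claim that $\psi_i$ is null-homotopic. The columns of $\psi_i^{-1}$ form a frame $(n_1,n_2,v)$ of $E$. Here $v$ is tangent to $K_i$, and $(n_1,n_2)$ extends to a normal framing of $K_i$. Let $r$ be the radial vector. Since $F$ bounds a disk in $K_i$, the loop $(r,\dot F,n_1,n_2,v)$ is essential in $GL_5(\mathbb R)$. The block $(r,\dot F)$ makes one full rotation, so the other block is inessential. This proves the claim.

By Lemma 2.4, $\Phi_0\sqcup\Phi_1$ extends to an odd map $\Phi$ with invertible normal derivative along $F\times I$. We keep $\Phi$ on the thin neighborhood of $F\times I$ and on the two ends, and try to extend
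$$H=\Phi/|\Phi|\colon\partial Y\to S^2$$
to an odd map on $Y$.

Odd maps are sections of an $S^2$-bundle over $Y/\rho=\mathbb{RP}^2\times D^3$. The obstructions lie in
$$H^{k+1}(Y/\rho,\partial;\pi_kS^2)\cong H^{k-2}(\mathbb{RP}^2;\pi_kS^2),\qquad k=2,3,4,$$
with coefficients twisted by the antipodal map. That map acts by $-1$ on $\pi_2S^2$ and trivially on $\pi_3S^2\cong\mathbb Z$. So the groups for $k=2,3$ vanish.

Thus $H$ extends over the complement of the interiors of two disjoint 5-balls $\mathcal D$ and $\rho\mathcal D$. Let $o\in\pi_4S^2\cong\mathbb Z/2$ be the class of $H|_{\partial\mathcal D}$. We may assume that the poles $(0,\pm1)$ are regular values, also on the boundary. Put $P_+=H^{-1}(0,1)$.

*Suppose $o=0$.* Then we may take $H$ to be defined on all of $Y$. Multiply it by a positive invariant function so that it extends $\Phi$, and let $f$ be the $\mathbb C$-component. The zero set of $f$ in $Y$ is $P_+\sqcup\rho P_+$. A normal sphere of $F\times I$ meets each part once, so it is split. Moreover $\partial P_+$ is a sphere, formed from two disks and an annulus.

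By Proposition 3.5(2) we can replace $P_+$ and $\rho P_+$ by two disjoint balls exchanged by $\rho$. Together with the part $S^1\times[-1,1]\times I$ of the zero set near $F\times I$, they form an equivariant concordance.

*Suppose $o\ne0$.* Define $f$ in the same way outside the two balls. Extend it over $\mathcal D$ transversely to $0$, and over $\rho\mathcal D$ by oddness. Then
$$P=P_+\cup Q\cup\rho P_+\cup\rho Q,\qquad Q=P\cap\mathcal D.$$
The boundary of $Q$ is $T_+\sqcup T_-$, where $T_\pm=H^{-1}(0,\pm1)\cap\partial\mathcal D$. The framed surface $T_-$ represents $o$. Its Arf invariant is therefore 1, because $\pi_4S^2$ maps isomorphically to the second stable stem.

Cutting $\overline P$ along the image of $T_-$ gives $P_+\cup_{T_+}Q$, and the two sheets of $P\to\overline P$ are exchanged across the cut. So $T_-$ is dual to $w_1(L)$ in the closed manifold $M=\overline P\cup B^3$. In a manifold with a 1-structure, a hypersurface dual to $w_1(L)$ is spin. A null-bordism of $M$ would thus give a spin null-bordism of $T_-$. Hence $M$ is the nonzero element of $\Omega_3^1\cong\mathbb Z/2$.

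The Rokhlin invariant of the orientation double cover defines a homomorphism $\Omega^1_3\to\mathbb Z/16$, because the orientation cover of a 4-manifold has signature zero. The flat manifold
$$T^3/\big((x,y,z)\sim(x+\tfrac12,y,-z)\big)$$
has tangent bundle $\mathbb R^2\oplus L$. The resulting 1-structure lifts to the Lie spin structure on $T^3$, which has $\mu=8$ (see [KT]). It follows that the double cover $\widetilde M$ has $\mu(\widetilde M)=8$.

Now $\widetilde M$ is $P$ with its two boundary spheres capped off. The full zero set $N$ of $f$, once capped off, is $P$ with those two spheres joined by $S^2\times[-1,1]$. These two closed manifolds differ by the attachment of a 1-handle, so $\mu(N)=8$. Lemma 5.1 finishes the proof. ∎

*Proof of Theorem 1(1).* Apply Proposition 5.2 to a given knot and the linear knot, which has $\mu=0$. This shows that $\mu$ takes values in $\{0,8\}$. In particular it is independent of orientation, and so it is an equivariant concordance invariant. Proposition 5.2 says that it is complete. Thus a knot with $\mu=0$ is equivariantly slice, and the converse was noted after Lemma 5.1. ∎

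The next example proves Theorem 3(1).

**Example 5.3.** Let $C$ be the mapping torus of the punctured 3-torus with the Cappell–Shaneson monodromy
$$A=\begin{pmatrix}0&1&0\\0&0&1\\-1&1&0\end{pmatrix}.$$
Akbulut showed that $C$ is the exterior of a properly embedded disk in $\mathbb{RP}^2\times D^2$ with boundary $\{\mathrm{pt}\}\times S^1$ ([Ak]; see also [BT]).

Write $S^4=(S^2\times D^2)\cup(B^3\times S^1)$, with $\rho=-1$ on the first factors. The two lifts of Akbulut's disk, joined by the product of a diameter of $B^3$ with $S^1$, form a knot $K$ of type $(1,2)$. Its exterior is the orientation cover of $C$. So $K$ is fibered, with fiber a punctured $T^3$ and monodromy $A^2$.

The spin structure on the fiber is invariant under the monodromy. The characteristic polynomial of $A$ is $t^3-t+1$, so $\det(A^2-I)=1$. Hence the Lie structure is the only invariant spin structure, and $\mu(K)=8$.

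## 6. Strongly invertible 2-knots

In this section the type is $(1,1)$. The quotient of $B^5$ by $\rho$ is again a 5-ball. The fixed set maps to a standard 3-ball $\Delta_O$, bounded by an unknot $O$.

Let $K=D\cup\rho D$, and let $d\subset F$ be a disk bounded by $K\cap F=\partial D$. The inward normal of $D$ gives a map $\partial d\to E\setminus0$, where $\dim E=2$. Its degree is the linking number with $F$ of a parallel copy of $\partial D$ in $D$, which is zero. Extending the map over $d$ gives an invariant 2-handle $d\times[-1,1]$ attached to $K$.

Surgery along this handle produces a link $J'\sqcup\rho J'$ disjoint from $F$, the analogue of the butterfly link of [BI]. Let $J\subset S^4\setminus O$ be its image in the quotient.

**Proposition 6.1.** *If $J$ bounds a 3-ball in $B^5\setminus\Delta_O$, then $K$ is equivariantly slice.*

*Proof.* The ball lifts to two disjoint balls exchanged by $\rho$. Attach the trace of the surgery, placed in a collar of $S^4$. The result is invariant, has boundary $K$, and consists of two 3-balls joined by a 1-handle. ∎

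Write $\gamma_\omega\pi$ for the intersection of the lower central series of a group $\pi$. We quote the following result.

**Theorem 6.2** ([PC, Theorem E and Section 9.4]). *If $\pi$ is the group of a smooth link of $m$ 2-spheres in $S^4$, then $\pi/\gamma_\omega\pi$ is finitely presented and has the integral homology of a wedge of $m$ circles.*

Now let $J$ be any 2-sphere in $S^4\setminus O$. Let $\pi$ be the group of $O\cup J$, and put $G=\pi/\gamma_\omega\pi$. Linking number with $O$ gives a surjection $G\to\mathbb Z$. The homology groups of its kernel $G_\infty$ are modules over $\Lambda=\mathbb Z[t^{\pm1}]$.

**Lemma 6.3.** *We have $H_2(G_\infty)=0$, and $H_1(G_\infty)$ is freely generated over $\Lambda$ by a meridian of $J$.*

*Proof.* Let $\pi(n)\subset\pi$ and $G(n)\subset G$ be the preimages of $n\mathbb Z$. The $n$-fold cover of $S^4$ branched along $O$ is $S^4$. So $\pi(n)$ is the group of a link of $n+1$ spheres.

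By Stallings' theorem [Sta], the lower central quotients of such a link group are free nilpotent. They are thus residually $p$-groups for every prime $p$. Hence, for every $p$, the group $\gamma_\omega\pi(n)$ is the intersection of the normal subgroups of $p$-power index in $\pi(n)$. This intersection is unchanged on passing to the normal subgroup $\pi(np)$ of index $p$. By induction $\gamma_\omega\pi(n)=\gamma_\omega\pi$ for all $n$.

Theorem 6.2 now gives $H_1(G(n))\cong\mathbb Z^{n+1}$ and $H_2(G(n))=0$. By the Wang sequence, for every $n$,
$$H_1(G_\infty)/(t^n-1)\cong\mathbb Z^n,\qquad H_2(G_\infty)/(t^n-1)=0.$$

Since $O$ is unknotted, a meridian of $J$ normally generates $G_\infty$ in $G$. So $H_1(G_\infty)=\Lambda/\mathfrak a$ for an ideal $\mathfrak a$. The first formula gives $\mathfrak a\subset(t^n-1)$ for all $n$, and hence $\mathfrak a=0$.

The module $H_2(G_\infty)$ is finitely generated, because $G$ is finitely presented and $\Lambda$ is Noetherian. If it were nonzero, it would surject onto a residue field of $\Lambda$. Such a field is finite, so some $t^n-1$ vanishes in it. This contradicts the second formula. ∎

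The next proof begins with Cochran's method for slicing links [Co]. Lemma 6.3 lets us keep $\Delta_O$ standard.

**Proposition 6.4.** *Every 2-sphere $J\subset S^4\setminus O$ bounds a 3-ball in $B^5\setminus\Delta_O$.*

*Proof.* Let $U_0=S^1\times B^4$ be the exterior of $\Delta_O$, so that $J\subset\partial U_0$. Surgery on $J$ turns $\partial U_0$ into a closed spin 4-manifold $M$ with $\pi_1M=\pi$ and $\sigma(M)=0$. By Theorem 6.2 and the Atiyah–Hirzebruch spectral sequence, $\Omega_4^{\mathrm{Spin}}(BG)=\Omega_4^{\mathrm{Spin}}$. So $M$ bounds a spin manifold $W$ over $BG$.

Let $U$ be the union of $W$ and the trace of the surgery. Then $\partial U=\partial U_0$. The manifold $U$ is $W$ with one 2-handle attached along a meridian of $J$, and the cocore $\Delta$ of this handle is a 3-ball bounded by $J$.

The closed manifold $U\cup-U_0$ has a class in $\Omega_5^{\mathrm{Spin}}(S^1)\cong\mathbb Z$, a group generated by $K3\times S^1$. We make this class zero by adding copies of $\pm K3\times S^1$ to $W$, with $S^1$ mapped to a meridian of $O$. As $G$ is finitely presented, interior surgeries then make $W$ connected with $\pi_1W=G$. It follows that $\pi_1U=\mathbb Z$.

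We claim that $U_0$ is obtained from $U$, rel boundary, by surgery on a framed link $S$ of 2-spheres. Take a spin cobordism rel boundary from $U$ to $U_0$ over $S^1$. Surger it to have fundamental group $\mathbb Z$, so that it has a decomposition with handles of index 2, 3 and 4. The 2-handles are attached to $U$ along null-homotopic circles, and dually the 4-handles are attached to $U_0$ along null-homotopic circles. Thus surgeries on 2-spheres turn $U\,\#\,k(S^2\times S^3)$ into $U_0\,\#\,l(S^2\times S^3)$ for some $k,l$. A summand $S^2\times S^3$ can be both created and removed by surgery on a 2-sphere. By general position all of these surgeries can be done simultaneously, which proves the claim.

Next we show that $\pi_2W\to\pi_2U$ is onto. Let $\widehat W\subset\widehat U$ be the infinite cyclic covers. By Lemma 6.3, the map
$$\Lambda=H_2(\widehat U,\widehat W)\to H_1(\widehat W)=H_1(G_\infty)$$
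is injective. So $H_2(\widehat W)$ surjects onto $H_2(\widehat U)=\pi_2U$. Also $\pi_2W$ surjects onto $H_2(\widehat W)$, since the cokernel is $H_2(G_\infty)=0$.

Thus $S$ is homotopic to a link $S'\subset W$, which is embedded by general position. A generic track of the homotopy is an immersed 3-manifold in $U\times I$ with finitely many double points. Each has a sign and an element of $\pi_1U$.

Since $\pi_1W\to\pi_1U$ is onto, we can add to the track a double point with any prescribed pair of components, sign and group element. We do so by pushing one sheet of $S'$ through another along an arc in $W$, as in [W2, Theorem 5.8]. In this way we pair off all the double points, and the Whitney trick in dimension 6 removes them. So $S$ is concordant to a link in $W$.

Concordance implies ambient isotopy in codimension at least three [Hu], so we may assume $S\subset W$. Surgery on $S$ then leaves $\Delta$ untouched and turns $U$ into $U_0$ rel boundary. ∎

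Propositions 6.1 and 6.4 show that every strongly invertible 2-knot is equivariantly slice. With Proposition 2.5, this proves Theorem 1(3) for $a=1$ and completes the proof of Theorem 1.
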